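# The optimal order of convergence and the width of the contact wave for the minmod scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of convergence of the second-order minmod scheme for the linear transport equation with non-smooth data. The error at a point is bounded by the variation of the initial data near the foot of the characteristic, weighted exponentially on the scale $h+h^{2/3}t^{1/3}$. Hence the scheme has order $2/3$ in $L^1$ for all data of bounded variation, and in $L^p$ for all data with derivative in $L^p$, $1<p\le\infty$. These orders are optimal, and the constants do not depend on the Courant number. The best earlier result known to us is the order $5/8$ in $L^2$ for monotone data. The proof is an energy method for the discrete gradient, split according to its sign and its level sets.

## 1. Introduction and main theorem

This paper concerns the approximation of the transport problem

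$$\partial_tu+c\,\partial_xu=0\quad(t>0,\ x\in\mathbb R),\qquad u(0,x)=u_0(x),\tag{1.1}$$

by the second-order scheme with the minmod limiter,

$$\begin{cases}u_j^{n+1}=(1-\nu)u_j^n+\nu u_{j-1}^n-\dfrac{\nu(1-\nu)}2\,(s_j^n-s_{j-1}^n),\\[6pt] s_j^n=\operatorname{minmod}(u_j^n-u_{j-1}^n,\ u_{j+1}^n-u_j^n).\end{cases}\tag{1.2}$$

Here $c>0$ is the speed, $h$ the mesh size, $t_n=n\Delta t$, and $\nu=c\Delta t/h\in(0,1)$ the Courant number. With $\alpha^\pm=\max(\pm\alpha,0)$, the limiter is

$$\operatorname{minmod}(\alpha,\beta)=\min(\alpha^+,\beta^+)-\min(\alpha^-,\beta^-).$$

The initial value $u_j^0$ is the mean of $u_0$ over the cell $I_j=((j-\frac12)h,(j+\frac12)h)$. We write $u_h^n$ for the function equal to $u_j^n$ on $I_j$, and $e^n(x)=u_h^n(x)-u_0(x-ct_n)$ for the error.

Every jump of $u_0$ is a contact discontinuity. No steepening opposes the numerical viscosity, so the scheme spreads the jump into a wave of growing width. That width governs the accuracy for non-smooth data.

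For monotone schemes, Kuznetsov [9] proved the order $1/2$ in $L^1$ for data of bounded variation, and Tang–Teng [16] showed that it is sharp for (1.1). Linear schemes of higher order can be treated by Fourier analysis [5], but they oscillate. The limited schemes of van Leer [17], Harten [7], Sweby [15] and Nessyahu–Tadmor [11] avoid oscillations, at the price of being nonlinear even for (1.1).

Where the solution increases, the formal modified equation of (1.2) is

$$\partial_tu+c\,\partial_xu=\frac{(1-\nu)c\,h^2}{12}\,\partial_x\Big(3|\partial_x^2u|+(1-2\nu)\partial_x^2u\Big).\tag{1.3}$$

Equations of this fully nonlinear type appear in Brenier–Levy [4]. The scaling of (1.3) suggests the width $h^{2/3}t^{1/3}$ and the order $2/3$. This is what computations show; see Banks–Aslam–Rider [2], and Harten [6] for the general heuristic.

The rigorous theory has stopped short of this exponent. Konyagin–Popov–Trifonov [8] proved an $\ell^2$ stability estimate for the differences $u_j^n-u_{j-1}^n$. Popov–Trifonov [13] then obtained the order $5/8$ in $L^2$ for monotone data with derivative in $L^2$. We know of no proof of the order $2/3$, even for a single jump.

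Our aim is to prove the order $2/3$ for general data. The difficulty is that (1.2) has no comparison principle, and the $\ell^2$ estimate detects only a dissipation of fourth order, which does not match the scaling of (1.3).

We overcome this with an idea from Yoshida [18], who studied conservation laws with the viscosity $\partial_x(|\partial_xu|^{p-1}\partial_xu)$ and a flux that is linear on an interval. There the contact wave is understood through its derivative, a finite-mass solution of a degenerate diffusion equation with width $t^{1/(p+1)}$. The gradient estimates are made on $\partial_xu$ itself, separately for its two signs, and they are closed by using that $\partial_xu$ vanishes on the boundary of $\{\partial_xu<0\}$ [18, Section 5]. We make the same separation, and then repeat it at every level of the gradient. The boundary of each level set contributes a dissipation. Together these contributions form a cubic dissipation with the scaling of the case $p=2$.

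Put

$$\ell_n=h\big(1+\nu(1-\nu)n\big)^{1/3}\le h+h^{2/3}(ct_n)^{1/3}.$$

**Theorem 1.1** (Main Theorem). *There is an absolute constant $C$ such that, for all $h>0$, $\nu\in(0,1)$, $n\ge0$ and $u_0\in BV_{\rm loc}(\mathbb R)$,*

$$|e^n(x)|\le C\int_{\mathbb R}\exp\Big(-\frac{|x-ct_n-y|}{C\ell_n}\Big)\,d|u_0'|(y)\qquad\text{for a.e. }x.\tag{1.4}$$

*In particular, with another absolute constant,*

$$\|e^n\|_{L^1}\le C\ell_n\,TV(u_0),\qquad \|e^n\|_{L^p}\le C\ell_n\|u_0'\|_{L^p}\quad(1<p\le\infty).\tag{1.5}$$

**Theorem 1.2** (optimality).

(1) *Let $u_0$ have finite total variation and at least one jump. There is $\epsilon=\epsilon(u_0)>0$ such that $\|e^n\|_{L^1}\ge\epsilon\ell_n$ whenever $h\le\epsilon\ell_n$ and $\ell_n\le\epsilon$. Thus, if $\nu$ is fixed, $h\to0$ and $t_n\to t>0$, the $L^1$ error is of exact order $h^{2/3}$.*

(2) *There is an absolute $\epsilon_0>0$ such that the following holds whenever $h\le\epsilon_0\ell_n$. For Riemann data with states $u_\pm$,*

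$$\|e^n\|_{L^1}\ge\epsilon_0|u_+-u_-|\,\ell_n.$$

*Moreover, some nonconstant monotone Lipschitz function $u_0$, depending on $\ell_n$, satisfies $\|e^n\|_{L^p}\ge\epsilon_0\ell_n\|u_0'\|_{L^p}$ for all $1\le p\le\infty$.*

**Remark 1.1.** For (1.1), the staggered Nessyahu–Tadmor scheme [11] with the minmod limiter is (1.2) with $\nu=\frac12+c\Delta t/h$, after relabeling the cells. It is therefore covered when $|c|\Delta t/h<\frac12$. Since the constants are independent of $\nu$, letting $\Delta t\to0$ gives the same bounds for the semi-discrete scheme with bounded data. We make no claim for nonlinear fluxes or other limiters.

Several tools in the proof are classical. Lemma 2.3 is a weighted form of the $\ell^2$ estimate of [8, 13], for which we give a short proof. The truncation in Section 4 is that of real interpolation between $\ell^1$ and $\ell^2$ [3]. Section 5 follows Nash [10], with exponential weights in the spirit of Aronson [1]. Passing from a weak error bound to a strong one is familiar from Nessyahu–Tadmor [12]. The new ingredient is the cubic dissipation in Proposition 3.1.

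Section 2 collects the properties of one step of the scheme. Section 3 rewrites the problem for the two signs of the gradient and states two uniform estimates, which are proved in Sections 4 and 5. Section 6 deduces the theorems.

**Some notation.** We put $\mu=1-\nu$ and $\kappa=\mu\nu/2\le1/8$. The letters $C,C_1,C_2,\dots$ denote absolute positive constants. The set of nonnegative, finitely supported sequences on $\mathbb Z$ is $\mathcal P$. For $\lambda\ge1$ and $y\in\mathbb R$ let

$$\chi(x)=\frac1{\cosh(x/\lambda)},\qquad\langle f\rangle_y=\sum_j\chi(j-y)f_j.$$

We freely use that $e^{-|x|/\lambda}\le\chi(x)\le2e^{-|x|/\lambda}$, that $\chi(x')\le e^{|x-x'|/\lambda}\chi(x)$, that $|\chi^{(i)}|\le C\lambda^{-i}\chi$ for $i\le3$, and that $\langle1\rangle_y\le C\lambda$.

## 2. Preliminaries

For $z\in\mathcal P$ define

$$(Sz)_j=\mu z_j+\nu z_{j-1}-\kappa(\sigma_j-2\sigma_{j-1}+\sigma_{j-2}),\qquad\sigma_j=\min(z_j,z_{j+1}).\tag{2.1}$$

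This is one step of (1.2) for the differences of a nondecreasing sequence. We associate with $z$ the sequences

$$w_j=z_j-z_{j-1},\quad a_j=w_j^+,\quad b_j=w_j^-,\quad Z_j=\max(z_{j-1},z_j),\quad\omega_j=\frac{|w_j|}{Z_j}\in[0,1],$$

where $\omega_j=0$ if $Z_j=0$, and

$$m_j=\mu z_j+\nu z_{j-1},\quad r_j=(b_{j+1}-b_j)-(a_j-a_{j-1}),\quad d_j=\mu(a_j-a_{j-1})^2+\nu(b_{j+1}-b_j)^2.$$

**Lemma 2.1.** *Let $z\in\mathcal P$.*

(1) $(Sz)_j=m_j+\kappa r_j$ *and* $\kappa^2r_j^2\le\frac\kappa2d_j$.

(2) $(Sz)_j\ge\frac12(\mu a_j+\nu b_j)$. *In particular $Sz\in\mathcal P$.*

(3) *For $k>0$ put $\tilde z=\min(z,k)$ and $\hat z=(z-k)^+$. Then $Sz=S\tilde z+S\hat z$.*

**Proof.** We have $\sigma_j=z_j-b_{j+1}$ and $\sigma_{j-1}=z_j-a_j$, so $\sigma_j-\sigma_{j-1}=a_j-b_{j+1}$. This gives the identity in (1). The Cauchy–Schwarz inequality gives $r_j^2\le(\mu^{-1}+\nu^{-1})d_j=d_j/(2\kappa)$.

Since $m_j=\sigma_{j-1}+\mu a_j+\nu b_j$,

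$$(Sz)_j=\sigma_{j-1}+(\mu-\kappa)a_j+(\nu-\kappa)b_j+\kappa a_{j-1}+\kappa b_{j+1}.$$

Now (2) follows from $\kappa\le\frac12\min(\mu,\nu)$.

For (3), the minimum of two numbers commutes with nondecreasing functions. Hence the sequences $\sigma$ belonging to $\tilde z$ and $\hat z$ are $\min(\sigma,k)$ and $(\sigma-k)^+$, and their sum is $\sigma$. ∎

The next lemma expresses second-order consistency. For $\varphi\in C^3(\mathbb R)$ write $\varphi_j^{[i]}=\max_{|x-j|\le2}|\varphi^{(i)}(x)|$.

**Lemma 2.2.** *For $f,z\in\mathcal P$,*

$$\Big|\sum_j\varphi(j-\nu)(\mu f_j+\nu f_{j-1})+\kappa\sum_j\varphi'(j-\tfrac12)(f_j-f_{j-1})-\sum_j\varphi(j)f_j\Big|\le C\kappa\sum_j\varphi_j^{[3]}f_j,\tag{2.2}$$

$$\Big|a_j\big[\varphi(j+1-\nu)-\varphi(j-\nu)\big]-b_j\big[\varphi(j-\nu)-\varphi(j-1-\nu)\big]-w_j\varphi'(j-\tfrac12)\Big|\le C\varphi_j^{[2]}|w_j|,\tag{2.3}$$

$$\Big|\sum_j\varphi(j-\nu)(Sz)_j-\sum_j\varphi(j)z_j\Big|\le C\kappa\sum_j\big(\varphi_j^{[2]}|w_j|+\varphi_j^{[3]}z_j\big).\tag{2.4}$$

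**Proof.** The coefficient of $f_j$ in (2.2) is

$$\big[\mu\varphi(j-\nu)+\nu\varphi(j+\mu)-\varphi(j)\big]-\kappa\big[\varphi'(j+\tfrac12)-\varphi'(j-\tfrac12)\big].$$

By Taylor's formula, each of these two terms equals $\kappa\varphi''(j)$ up to an error $C\kappa\varphi_j^{[3]}$. This proves (2.2). The bound (2.3) follows from the mean value theorem and $w=a-b$.

For any sequence $\psi$, summation by parts gives

$$\sum_j\psi_jr_j=\sum_j\big[a_j(\psi_{j+1}-\psi_j)-b_j(\psi_j-\psi_{j-1})\big].\tag{2.5}$$

Taking $\psi_j=\varphi(j-\nu)$ and using (2.3), Lemma 2.1(1) and (2.2), we obtain (2.4). ∎

**Lemma 2.3.** *For $z\in\mathcal P$, $\lambda\ge1$ and $y\in\mathbb R$,*

$$\langle Sz\rangle_{y+\nu}\le\langle z\rangle_y+C\kappa\big\langle\lambda^{-2}|w|+\lambda^{-3}z\big\rangle_y,\tag{2.6}$$

$$\big\langle(Sz)^2+\tfrac\kappa2d\big\rangle_{y+\nu}\le\langle z^2\rangle_y+C\kappa\big\langle\lambda^{-1}w^2+\lambda^{-2}Z|w|+\lambda^{-3}z^2\big\rangle_y.\tag{2.7}$$

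**Proof.** Let $\varphi=\chi(\cdot-y)$ and $\chi_j=\varphi(j-\nu)$. Then (2.6) follows from (2.4).

For (2.7), Lemma 2.1(1) and $m_j^2=\mu z_j^2+\nu z_{j-1}^2-2\kappa w_j^2$ give

$$(Sz)_j^2\le\mu z_j^2+\nu z_{j-1}^2-2\kappa w_j^2+2\kappa m_jr_j+\tfrac\kappa2d_j.\tag{2.8}$$

By (2.5), $\sum_j\chi_jm_jr_j=J_1+J_2$, where

$$J_1=\sum_j\big[\chi_{j+1}a_j(m_{j+1}-m_j)-\chi_{j-1}b_j(m_j-m_{j-1})\big],$$

$$J_2=\sum_jm_j\big[a_j(\chi_{j+1}-\chi_j)-b_j(\chi_j-\chi_{j-1})\big].$$

Since $m_{j+1}-m_j=\mu w_{j+1}+\nu w_j$, we have

$$a_j(m_{j+1}-m_j)\le\nu a_j^2+\mu a_ja_{j+1}=a_j^2-\tfrac\mu2(a_{j+1}-a_j)^2+\tfrac\mu2(a_{j+1}^2-a_j^2),$$

$$-b_j(m_j-m_{j-1})\le\mu b_j^2+\nu b_jb_{j-1}=b_j^2-\tfrac\nu2(b_j-b_{j-1})^2+\tfrac\nu2(b_{j-1}^2-b_j^2).$$

Shifting indices and using $|\chi_{j\pm1}-\chi_j|\le C\lambda^{-1}\chi_j$, we find

$$J_1\le\big\langle w^2-\tfrac12d\big\rangle_{y+\nu}+C\lambda^{-1}\langle w^2\rangle_y.$$

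Next, (2.3) and the identity $2m_jw_j=z_j^2-z_{j-1}^2+(\mu-\nu)w_j^2$ yield

$$2J_2\le\sum_j\varphi'(j-\tfrac12)(z_j^2-z_{j-1}^2)+C\big\langle\lambda^{-1}w^2+\lambda^{-2}Z|w|\big\rangle_y.$$

Multiply (2.8) by $\chi_j$, sum, and insert these two bounds. The terms $\pm2\kappa\langle w^2\rangle_{y+\nu}$ cancel, and (2.2) with $f=z^2$ gives (2.7). ∎

## 3. Reformulation of the problem

By scaling we may take $h=1$, so that $ct_n=\nu n$. Put

$$T_n=1+\kappa n,\qquad\text{so that}\quad T_n^{1/3}\le\ell_n\le2T_n^{1/3}.$$

The value $u_j^n$ depends on finitely many initial cells. To estimate the solution at finitely many points, we may therefore continue $u_0$ by its one-sided limits outside a large interval. This does not increase the measure $|u_0'|$. So we assume that $u_0'$ has compact support.

Let $v_j^n=u_j^n-u_{j-1}^n$. Taking differences in (1.2) and using the formula for the limiter, we get

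$$v^{n+1}=S\big((v^n)^+\big)-S\big((v^n)^-\big).\tag{3.1}$$

We call a sequence $(z^n)_{n\ge0}$ in $\mathcal P$ a *subsolution* if $z^{n+1}\le Sz^n$ for all $n$. By (3.1) and Lemma 2.1(2), both $(v^n)^+$ and $(v^n)^-$ are subsolutions. The two signs of the gradient are thus decoupled, and it suffices to establish the following estimates.

**Proposition 3.1** (uniform estimates I). *There is $C_1$ such that, for $z\in\mathcal P$, $\lambda\ge1$ and $y\in\mathbb R$,*

$$\big\langle(Sz)^{3/2}\big\rangle_{y+\nu}+\frac\kappa{C_1}\big\langle\omega^3Z^{3/2}\big\rangle_y\le\big(1+C_1\kappa\lambda^{-3}\big)\big\langle z^{3/2}\big\rangle_y.\tag{3.2}$$

The second term on the left is a discrete version of $\int|\partial_x z^{1/2}|^3dx$.

**Proposition 3.2** (uniform estimates II). *There is an absolute constant $A\ge1$ with the following property. Let $(z^n)$ be a subsolution with differences $w^n$, let $N\ge0$, and put*

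$$\lambda=AT_N^{1/3},\qquad B(y)=\sum_je^{-|j-y|/(4\lambda)}z_j^0.$$

*Then, for all $y\in\mathbb R$,*

$$\max_{0\le n\le N}\langle z^n\rangle_{y+\nu n}+\frac\kappa{\lambda^2}\sum_{n<N}\langle|w^n|\rangle_{y+\nu n}\le CB(y),\tag{3.3}$$

$$\big\langle(z^N)^{3/2}\big\rangle_{y+\nu N}\le CT_N^{-1/6}B(y)^{3/2}.\tag{3.4}$$

## 4. Uniform estimates I

This section proves Proposition 3.1. For $k>0$ and $s\ge0$ let

$$H_k(s)=\min(s,k)^2+2k(s-k)^+=\big((k-s)^+\big)^2+2ks-k^2.$$

Direct integration gives

$$\int_0^\infty H_k(s)\,k^{-3/2}\,dk=\tfrac{16}3s^{3/2}.\tag{4.1}$$

Fix $z\in\mathcal P$. A tilde or a hat marks the quantities of Section 2 formed from $\tilde z=\min(z,k)$ or $\hat z=(z-k)^+$. Put

$$g_j=k-(S\tilde z)_j,\qquad\delta_j=(S\hat z)_j\ge0,\qquad\Gamma_j=g_j^2-\big((g_j-\delta_j)^+\big)^2.$$

Then $\Gamma_j\ge0$, and

$$\Gamma_j\ge g_j\min(g_j,\delta_j)\qquad\text{if }g_j\ge0.\tag{4.2}$$

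The dissipation at level $k$ is defined by $\mathcal D_j(k)=\Gamma_j+\frac\kappa2\tilde d_j\ge0$. We need two lemmas about it.

**Lemma 4.1.** *For every $k>0$,*

$$\big\langle H_k(Sz)+\mathcal D(k)\big\rangle_{y+\nu}\le\langle H_k(z)\rangle_y+C\kappa\Big\langle\big(\lambda^{-1}\omega^2+\lambda^{-2}\omega+\lambda^{-3}\big)H_k(Z)\Big\rangle_y.$$

**Lemma 4.2.** *Suppose that $k$ lies strictly between $z_{j-1}$ and $z_j$. Put $\alpha=k-\min(z_{j-1},z_j)$ and $\beta=Z_j-k$. Then*

$$\mathcal D_{j-1}(k)+\mathcal D_j(k)+\mathcal D_{j+1}(k)\ge\tfrac\kappa4\min(\alpha,\beta)^2.$$

We first deduce Proposition 3.1. In Lemma 4.2 we have $\alpha+\beta=|w_j|$ and $k\le Z_j$. Hence

$$\int_0^\infty(\mathcal D_{j-1}+\mathcal D_j+\mathcal D_{j+1})(k)\,k^{-3/2}dk\ge\frac\kappa{48}|w_j|^3Z_j^{-3/2}=\frac\kappa{48}\omega_j^3Z_j^{3/2}$$

when $Z_j>0$. Multiply the inequality of Lemma 4.1 by $k^{-3/2}$ and integrate. Since neighboring weights are comparable, (4.1) gives

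$$\big\langle(Sz)^{3/2}\big\rangle_{y+\nu}+\frac\kappa C\big\langle\omega^3Z^{3/2}\big\rangle_y\le\big\langle z^{3/2}\big\rangle_y+C\kappa\Big\langle\big(\lambda^{-1}\omega^2+\lambda^{-2}\omega+\lambda^{-3}\big)Z^{3/2}\Big\rangle_y.$$

By Young's inequality, $\lambda^{-1}\omega^2+\lambda^{-2}\omega\le\epsilon\omega^3+C_\epsilon\lambda^{-3}$ for every $\epsilon>0$. Also $\langle Z^{3/2}\rangle_y\le C\langle z^{3/2}\rangle_y$. A small absolute $\epsilon$ gives (3.2).

**Proof of Lemma 4.1.** By Lemma 2.1(3), $(Sz)_j=k-g_j+\delta_j$. The two formulas for $H_k$ therefore give

$$H_k(z)=\tilde z^2+2k\hat z,\qquad H_k(Sz)+\Gamma=(S\tilde z)^2+2kS\hat z.$$

Apply (2.7) to $\tilde z$, and add $2k$ times (2.6) applied to $\hat z$. This is the asserted inequality, with the error term

$$C\kappa\Big\langle\lambda^{-1}\tilde w^2+\lambda^{-2}\big(\tilde Z|\tilde w|+k|\hat w|\big)+\lambda^{-3}\big(\tilde z^2+k\hat z\big)\Big\rangle_y.$$

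We have $\tilde z\le\tilde Z=\min(Z,k)$. Also $|\tilde w|\le\omega\tilde Z$, because $(k-s)Z\le k(Z-s)$ for $0\le s\le k\le Z$. Furthermore,

$$|\hat w|\le\omega Z\,\mathbf 1_{\{k<Z\}},\qquad\hat z\le Z\,\mathbf 1_{\{k<Z\}}.$$

Both $\tilde Z^2$ and $kZ\mathbf 1_{\{k<Z\}}$ are at most $H_k(Z)$, so the error has the stated form. ∎

**Proof of Lemma 4.2.** Suppose first that $z_j<k<z_{j-1}$. Then $\tilde z_{j-1}=k$ is the largest possible value of $\tilde z$. Hence

$$\tilde b_{j-1}=0,\qquad\tilde b_j=\alpha,\qquad\hat b_j=\beta.$$

If $\nu\ge\frac12$, then

$$\mathcal D_{j-1}\ge\tfrac{\kappa\nu}2(\tilde b_j-\tilde b_{j-1})^2\ge\tfrac\kappa4\alpha^2.$$

If $\nu<\frac12$, Lemma 2.1 gives $g_j=\mu\alpha-\kappa\tilde r_j$ and $\delta_j\ge\nu\beta/2$. When $\kappa\tilde r_j\ge\mu\alpha/2$, Lemma 2.1(1) yields

$$\mathcal D_j\ge\kappa^2\tilde r_j^2\ge\tfrac14\mu^2\alpha^2\ge\tfrac\kappa2\alpha^2.$$

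Otherwise $g_j\ge\mu\alpha/2$, and (4.2) yields

$$\mathcal D_j\ge\tfrac14\mu\alpha\min(\mu\alpha,\nu\beta)\ge\tfrac\kappa2\min(\alpha,\beta)^2.$$

Suppose next that $z_{j-1}<k<z_j$. Then $\tilde a_{j+1}=0$, $\tilde a_j=\alpha$ and $\hat a_j=\beta$. If $\mu\ge\frac12$, then $\mathcal D_{j+1}\ge\frac\kappa4\alpha^2$. If $\mu<\frac12$, then $g_j=\nu\alpha-\kappa\tilde r_j$ and $\delta_j\ge\mu\beta/2$, and the preceding argument applies with $\mu$ and $\nu$ exchanged. ∎

This completes the proof of Proposition 3.1.

## 5. Uniform estimates II

We now prove Proposition 3.2. Let $\lambda=AT_N^{1/3}$, where $A\ge1$ will be fixed at the end. Until then all constants are independent of $A$. For $0\le n\le N$ put

$$M_y(n)=\langle z^n\rangle_{y+\nu n},\qquad W_y(n)=\langle|w^n|\rangle_{y+\nu n},$$

$$E_y(n)=\big\langle(z^n)^{3/2}\big\rangle_{y+\nu n},\qquad D_y(n)=\big\langle(\omega^n)^3(Z^n)^{3/2}\big\rangle_{y+\nu n}.$$

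We control the local masses through the slowly varying envelope

$$K(y)=\max_{0\le n\le N}\ \sup_{y'\in\mathbb R}\,e^{-|y-y'|/(4\lambda)}M_{y'}(n).$$

It is finite because each $z^n$ has finite support, and it satisfies

$$M_y(n)\le K(y),\qquad K(y')\le e^{|y-y'|/(4\lambda)}K(y).\tag{5.1}$$

The first lemma contains the interpolation inequalities.

**Lemma 5.1.** *For $0\le n\le N$ and $0<L\le\lambda$,*

$$W_y(n)\le C\lambda^{1/6}K(y)^{1/2}D_y(n)^{1/3},\tag{5.2}$$

$$E_y(n)\le CK(y)^{3/2},\qquad E_y(n)\le C_2\big(L^3D_y(n)+L^{-1/2}K(y)^{3/2}\big).\tag{5.3}$$

**Proof.** We drop $n$ and $y$ from the notation. Since $|w|=(\omega Z^{1/2})Z^{1/2}$, two applications of Hölder's inequality give

$$W\le D^{1/3}\langle Z^{3/4}\rangle^{2/3}\le D^{1/3}\langle Z\rangle^{1/2}\langle1\rangle^{1/6}.$$

As $\langle Z\rangle\le CM\le CK$, this proves (5.2).

For (5.3) put $\rho_j=|j-\nu n-y|/\lambda$ and $\chi_j=\chi(j-\nu n-y)$. For a block $Q$ of at most $\lambda$ consecutive integers let $z(Q)=\sum_{i\in Q}z_i$. By (5.1), for every $j\in Q$,

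$$z(Q)\le CM_{j-\nu n}(n)\le Ce^{\rho_j/4}K.$$

Summing over blocks of length $\lfloor\lambda\rfloor$, we get $\sum_je^{-7\rho_j/8}z_j\le CK$. Consequently, for any partition of $\mathbb Z$ into blocks of length at most $\lambda$,

$$\sum_Qz(Q)^{1/2}\sum_{j\in Q}\chi_jz_j\le CK^{1/2}\sum_je^{-\rho_j+\rho_j/8}z_j\le CK^{3/2}.\tag{5.4}$$

Blocks of one point give the first inequality in (5.3). They also give the second when $L\le1$.

For $1\le L\le\lambda$ use blocks of length $|Q|=\lfloor L\rfloor$. Since $|z_j^{1/2}-z_{j-1}^{1/2}|\le\omega_jZ_j^{1/2}$,

$$\max_Qz^{1/2}\le\Big(\frac{z(Q)}{|Q|}\Big)^{1/2}+\sum_{j\in Q}\omega_jZ_j^{1/2}.$$

Cubing and applying Hölder's inequality, we obtain

$$\sum_{j\in Q}z_j^{3/2}\le4|Q|^{-1/2}z(Q)^{3/2}+4|Q|^3\sum_{j\in Q}\omega_j^3Z_j^{3/2}.$$

The weights $\chi_j$ vary by at most a factor $e$ on each block. Multiplying by them, summing over $Q$ and using (5.4) completes the proof. ∎

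**Lemma 5.2.** *For every $y\in\mathbb R$,*

$$T_NE_y(N)+\kappa\sum_{n<N}T_nD_y(n)\le CT_N^{5/6}K(y)^{3/2}.\tag{5.5}$$

**Proof.** Apply (3.2) to $z^n$, use $z^{n+1}\le Sz^n$, and multiply by $T_{n+1}=T_n+\kappa$. For $n<N$ we have $T_{n+1}\le\lambda^3$, and so

$$T_{n+1}E(n+1)+\frac\kappa{C_1}T_nD(n)\le T_nE(n)+(1+C_1)\kappa E(n).$$

Choose an absolute $\epsilon\in(0,1]$ with $(1+C_1)C_2\epsilon^3\le1/(2C_1)$. Estimating the last term by (5.3) with $L=\epsilon T_n^{1/3}\le\lambda$ gives

$$T_{n+1}E(n+1)+\frac\kappa{2C_1}T_nD(n)\le T_nE(n)+C\kappa T_n^{-1/6}K^{3/2}.$$

Since $T_{n+1}\le2T_n$, comparison with an integral shows that

$$\kappa\sum_{n<N}T_n^{-\theta}\le CT_N^{1-\theta}\qquad(\theta=\tfrac16,\ \tfrac12).\tag{5.6}$$

Summing in $n$ and using $E(0)\le CK^{3/2}$, we obtain (5.5). ∎

It remains to bound $K$. By (5.2), Hölder's inequality, (5.5) and (5.6),

$$\begin{aligned}\kappa\sum_{n<N}W_y(n)&\le C\lambda^{1/6}K(y)^{1/2}\Big(\kappa\sum_{n<N}T_nD_y(n)\Big)^{1/3}\Big(\kappa\sum_{n<N}T_n^{-1/2}\Big)^{2/3}\\&\le C\lambda^{1/6}T_N^{11/18}K(y)=CA^{-11/6}\lambda^2K(y).\end{aligned}\tag{5.7}$$

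Now sum (2.6) along the subsolution. Since $\kappa N\lambda^{-3}\le A^{-3}$,

$$M_y(n)\le M_y(0)+C\big(A^{-11/6}+A^{-3}\big)K(y)\qquad(0\le n\le N,\ y\in\mathbb R).$$

Fix $A$ so large that the coefficient of $K(y)$ is at most $\frac12$. Write this inequality at $y'$, multiply by $e^{-|y-y'|/(4\lambda)}$, and take the supremum over $y'$ and $n$. By (5.1),

$$K(y)\le\sup_{y'}e^{-|y-y'|/(4\lambda)}M_{y'}(0)+\tfrac12K(y)\le2B(y)+\tfrac12K(y).$$

Thus $K(y)\le4B(y)$. Together with (5.1) and (5.7) this gives (3.3), and together with (5.5) it gives (3.4). Proposition 3.2 is proved.

## 6. Asymptotic behavior of the error

**Proof of Theorem 1.1.** We keep the reductions of Section 3 and take $\lambda=AT_N^{1/3}$. Let $x\in I_j$ and $y=x-\nu N\in I_{j_0}$; this covers almost every $x$. Put

$$\mathcal B=\sum_ie^{-|i-y|/(4\lambda)}|v_i^0|.$$

Choose a smooth $\varphi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,y-\lambda]$, vanishes on $[y+\lambda,\infty)$, and satisfies $|\varphi^{(i)}|\le C\lambda^{-i}$ for $i\le3$. Define

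$$F(n)=\sum_i\varphi(i-\nu n)\,v_i^n.$$

Apply (2.4), with $\varphi(\cdot-\nu n)$ as test function, to both terms of (3.1). If $w^{n,\pm}$ denotes the differences of $(v^n)^\pm$, we obtain

$$|F(n+1)-F(n)|\le C\kappa\sum_\pm\big\langle\lambda^{-2}|w^{n,\pm}|+\lambda^{-3}(v^n)^\pm\big\rangle_{y+\nu n}.$$

By (3.3) and $\kappa N\le\lambda^3$, it follows that $|F(N)-F(0)|\le C\mathcal B$.

Let $u_{-\infty}$ be the constant value of $u_0$ near $-\infty$. Then $u_j^N=u_{-\infty}+\sum_{i\le j}v_i^N$. The functions $\varphi(i-\nu N)$ and $\mathbf 1_{\{i\le j\}}$ agree unless $|i-x|<\lambda$. So (3.3) gives

$$|u_j^N-u_{-\infty}-F(N)|\le C\langle|v^N|\rangle_{y+\nu N}\le C\mathcal B.$$

In the same way $|u_{j_0}^0-u_{-\infty}-F(0)|\le C\mathcal B$. Therefore

$$|u_j^N-u_{j_0}^0|\le C\mathcal B.\tag{6.1}$$

Finally, $|u_{j_0}^0-u_0(y)|\le|u_0'|(I_{j_0})$ for almost every $y$, and $|v_i^0|\le|u_0'|\big((i-\frac32,i+\frac12)\big)$. Since $1\le\lambda\le A\ell_N$, (6.1) implies (1.4).

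The exponential kernel in (1.4) has integral at most $C\ell_n$. Hence (1.5) follows from Young's inequality for convolutions. ∎

The lower bounds rest on the fact that the scheme cannot keep a front narrower than $\ell_n$. We return to a general mesh size $h$.

**Lemma 6.1.** *Let $V=TV(u_0)<\infty$. If $|x-x'|+h\le\ell_n$, then*

$$|u_h^n(x)-u_h^n(x')|\le C_3V\Big(\frac{|x-x'|+h}{\ell_n}\Big)^{1/3}.\tag{6.2}$$

**Proof.** Take $h=1$ and $N=n$, and let $0<j-i\le\ell_n\le2\lambda$. Apply (3.4) to both signs of $v$ with $y=i-\nu n$. Since $B(y)\le CV$, Hölder's inequality gives

$$|u_j^n-u_i^n|\le(j-i)^{1/3}\Big(\sum_{i<l\le j}|v_l^n|^{3/2}\Big)^{2/3}\le C(j-i)^{1/3}T_n^{-1/9}V.$$

This is (6.2). ∎

**Proof of Theorem 1.2.** Given $J>0$, put

$$\eta=\tfrac15\min\Big\{1,\Big(\frac J{2C_3V}\Big)^3\Big\}.$$

Suppose that $h\le\eta\ell_n$ and that, for some $y_0$,

$$|u_0(y_0+\xi)-u_0(y_0-\xi)|\ge J\qquad\text{for a.e. }\xi\in(\eta\ell_n,2\eta\ell_n).\tag{6.3}$$

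Let $X=y_0+ct_n$. For these $\xi$, (6.2) gives $|u_h^n(X+\xi)-u_h^n(X-\xi)|\le J/2$. Hence

$$|e^n(X+\xi)|+|e^n(X-\xi)|\ge J/2.$$

So $|e^n|\ge J/4$ on a set of measure at least $\eta\ell_n$, and

$$\|e^n\|_{L^p}\ge\tfrac J4(\eta\ell_n)^{1/p}\qquad(1\le p\le\infty).\tag{6.4}$$

For (1), let $y_0$ be a jump point and let $J$ be half the size of the jump. Then (6.3) holds as soon as $\ell_n$ is small enough, depending on $u_0$, and (6.4) with $p=1$ proves the claim.

For Riemann data, (6.3) holds for every $\ell_n$ with $J=V=|u_+-u_-|$. In this case $\eta$ is an absolute constant.

Lastly, let $u_0$ rise linearly from $0$ to $1$ on $[-\eta\ell_n,\eta\ell_n]$ and be constant on either side, with the same absolute $\eta$. Then (6.3) holds with $y_0=0$ and $J=V=1$, and $\|u_0'\|_{L^p}=(2\eta\ell_n)^{1/p-1}$. By (6.4),

$$\|e^n\|_{L^p}\ge\tfrac14\eta\,\ell_n\|u_0'\|_{L^p}.$$

Thus (2) holds with $\epsilon_0=\eta/4$. ∎

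## References

[1] D. G. Aronson, *Bounds for the fundamental solution of a parabolic equation*, Bull. Amer. Math. Soc. 73 (1967), 890–896.

[2] J. W. Banks, T. Aslam and W. J. Rider, *On sub-linear convergence for linearly degenerate waves in capturing schemes*, J. Comput. Phys. 227 (2008), 6985–7002.

[3] J. Bergh and J. Löfström, *Interpolation Spaces. An Introduction*, Springer, 1976.

[4] Y. Brenier and D. Levy, *Dissipative behavior of some fully non-linear KdV-type equations*, Phys. D 137 (2000), 277–294.

[5] P. Brenner, V. Thomée and L. B. Wahlbin, *Besov Spaces and Applications to Difference Methods for Initial Value Problems*, Lecture Notes in Math. 434, Springer, 1975.

[6] A. Harten, *The artificial compression method for computation of shocks and contact discontinuities. I*, Comm. Pure Appl. Math. 30 (1977), 611–638.

[7] A. Harten, *High resolution schemes for hyperbolic conservation laws*, J. Comput. Phys. 49 (1983), 357–393.

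[8] S. Konyagin, B. Popov and O. Trifonov, *On convergence of minmod-type schemes*, SIAM J. Numer. Anal. 42 (2005), 1978–1997.

[9] N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976), no. 6, 105–119.

[10] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[11] H. Nessyahu and E. Tadmor, *Non-oscillatory central differencing for hyperbolic conservation laws*, J. Comput. Phys. 87 (1990), 408–463.

[12] H. Nessyahu and E. Tadmor, *The convergence rate of approximate solutions for nonlinear scalar conservation laws*, SIAM J. Numer. Anal. 29 (1992), 1505–1519.

[13] B. Popov and O. Trifonov, *Order of convergence of second order schemes based on the minmod limiter*, Math. Comp. 75 (2006), 1735–1753.

[15] P. K. Sweby, *High resolution schemes using flux limiters for hyperbolic conservation laws*, SIAM J. Numer. Anal. 21 (1984), 995–1011.

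[16] T. Tang and Z.-H. Teng, *The sharpness of Kuznetsov's $O(\sqrt{\Delta x})$ $L^1$-error estimate for monotone difference schemes*, Math. Comp. 64 (1995), 581–589.

[17] B. van Leer, *Towards the ultimate conservative difference scheme. V*, J. Comput. Phys. 32 (1979), 101–136.

[18] N. Yoshida, *Asymptotic behavior of solutions toward a multiwave pattern to the Cauchy problem for the scalar conservation law with degenerate flux and viscosity*, arXiv preprint, November 2014.
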